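\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VD}{\mathbb{D}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
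\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[The denominator sheaf]{The denominator sheaf of a BPS Lie algebra and the supports of BPS sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary symmetric quiver with potential, we construct a perverse sheaf on the coarse moduli space that computes the homology of the BPS Lie algebra. When BPS cohomology is pure, the generators, relations and higher syzygies of this Lie algebra are the weight-graded pieces of the cohomology of this sheaf. For preprojective algebras it categorifies the Weyl--Kac--Borcherds denominator.

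The sheaf comes from the bar complex of the cohomological Hall algebra, whose costalks we show to depend only on the vanishing cycles at polystable representations. We use this to determine the supports and ranks in the decomposition of any pure BPS sheaf, in terms of ordinary Milnor fibres. As one consequence, every root multiplicity of every symmetric Kac--Moody algebra is a Betti number of an explicit affine cubic hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $Q$ be a symmetric quiver with a potential $W$. Davison and Meinhardt \cite{DM} found, inside the cohomological Hall algebra (CoHA) of Kontsevich and Soibelman \cite{KS}, a Lie algebra $\fg_{Q,W}$ whose character records the BPS invariants of $(Q,W)$. It is a mathematical model for the algebra of BPS states proposed by Harvey and Moore \cite{HM}. Up to a shift, it is the cohomology of a perverse sheaf on the coarse moduli space, the BPS sheaf.

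In \cite{Dav20} Davison studied the pairs $(Q,W)$ that arise from preprojective algebras, which are the local models for 2-Calabi--Yau categories. He proved that their BPS sheaves are pure, and so decompose into intersection complexes. Two questions then guide that paper.
\begin{enumerate}
\item Which intersection complexes occur in the BPS sheaf?
\item What are the generators and relations of the BPS Lie algebra?
\end{enumerate}
For 2-Calabi--Yau categories both were settled by Davison, Hennecart and Schlegel Mejia \cite{DHS22,DHS23}: the BPS Lie algebra is half of a generalised Kac--Moody algebra, with generators given by intersection cohomology. Their argument depends on the special form of the potential. A general potential defines a 3-Calabi--Yau category that does not come from dimension two. In this paper we address both questions for all potentials.

The homology of the positive half of a generalised Kac--Moody algebra is much smaller than the algebra itself. Its Euler characteristic is the sum side of the denominator identity, its first homology is the space of generators, and its second homology is the space of relations. We show that the homology of any BPS Lie algebra has a direct geometric description, and that this description also governs the supports of the BPS sheaf.

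\subsection{Main results}
Fix a stability condition and a slope. Let $\JH\colon\Mst\to\Msp$ be the morphism from the stack of semistable $\CC Q$-modules of this slope to the coarse moduli space. Let $\DT$ be the self-dual vanishing cycle sheaf of $\Tr(W)$ on $\Mst$. The relative CoHA $\cA=\JH_*\DT$ is an algebra for the convolution product $\boxdot$ on $\Msp$, with augmentation ideal $\cA_+$. For a polystable module $\rho$ we write
\[
\ell(\rho)=\text{number of stable summands},\qquad h(\rho)=\dim\End(\rho),\qquad e(\rho)=\dim\Ext^1_{\CC Q}(\rho,\rho),
\]
where summands are counted with multiplicity. Definitions are recalled in \S\ref{background}.

The costalk of $\cA$ at a point $x$ involves the whole fibre $\JH^{-1}(x)$. Our first theorem says that in the bar complex, all points of this fibre other than the closed one cancel.

\begin{thmx}[\S\ref{barsec}]\label{thmA}
There is a complex $\cB$ on $\Msp$ with an ascending filtration, finite in each dimension vector, such that $\Gr_k\cB\cong\cA_+^{\boxdot k}[k]$ and the connecting morphisms are the bar differentials of $\cA$. If $x\in\Msp$ is represented by the polystable module $\rho$, then
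\begin{equation}\label{stalk}
(\VD\cB)_x\cong \mathrm{R}\Gamma_c\big(\mathrm{B}\Aut(\rho),\DT\big)\otimes\LL^{(h(\rho)-\ell(\rho))/2}[-\ell(\rho)].
\end{equation}
\end{thmx}

We define the \textbf{denominator sheaf} to be $\cK=\cH^0(\cB)$. Set $\cP=\cH^1(\cA_+)$. This is the BPS sheaf, with its weights raised by one. For $\cS$ a Serre subcategory, with coarse moduli space $\varpi\colon\Msp^{\cS}\hookrightarrow\Msp$, the BPS Lie algebra is $\fg^{\cS}_{Q,W}=\mathrm{H}(\Msp^{\cS},\varpi^!\cP[-1])$.

\begin{thmx}[\S\ref{densec}]\label{thmB}
The sheaf $\cK$ has an ascending filtration with $\Gr_k\cK\cong\Sym^k_{\boxdot}(\cP)$. The extension class between two consecutive pieces is the Chevalley--Eilenberg differential of the BPS bracket. For $\fg=\fg^{\cS}_{Q,W}$ there is a spectral sequence
\[
E^2_k=\mathrm{H}^{\mathrm{Lie}}_k(\fg)[k]\ \Longrightarrow\ \mathrm{H}(\Msp^{\cS},\varpi^!\cK).
\]
If the Hodge structure on $\fg$ is pure, the spectral sequence degenerates, and the part of $\mathrm{H}^{\mathrm{Lie}}_k(\fg)$ of cohomological degree $m$ is
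\begin{equation}\label{homology}
\mathrm{H}^{\mathrm{Lie}}_k(\fg)^m\cong\Gr^W_m\mathrm{H}^{m-k}(\Msp^{\cS},\varpi^!\cK).
\end{equation}
\end{thmx}
The cases $k=1,2$ of \eqref{homology} give the spaces of generators and relations in a minimal presentation of $\fg$.

\subsection{Supports and Milnor fibres}
Let $F_\rho$ be the Milnor fibre at $\rho$ of the polynomial $\Tr(W)$ on the vector space of representations of $Q$, and set
\[
V^n(\rho)=\widetilde{\mathrm{H}}^{n-1}(F_\rho,\QQ).
\]
This is ordinary, non-equivariant, cohomology. Since $\cP\subset\cK$, Theorem \ref{thmA} gives access to the subobjects of the BPS sheaf.

\begin{thmx}[\S\ref{suppsec}]\label{thmC}
Let $Z\subset\Msp$ be an irreducible closed subvariety of dimension $z$. Let $\rho\neq0$ represent a general point of $Z$, and write $e=e(\rho)$, $\ell=\ell(\rho)$.
\begin{enumerate}
\item $V^n(\rho)=0$ for $n>e-z$. Up to a Tate twist, $V^{e-z}(\rho)$ is dual to the generic fibre of the largest subobject of $\cK$ supported on $Z$.
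\item Assume that the BPS sheaf is pure, so that it is a direct sum of intersection complexes $\mathcal{IC}_{Z'}(\mathcal{L}_{Z'})$ with distinct supports $Z'$. Then $V^{e-z}(\rho)$ has weights at most $e-z+\ell-1$, and
\[
\operatorname{rank}\mathcal{L}_Z=\dim\Gr^W_{e-z+\ell-1}V^{e-z}(\rho).
\]
In particular, $Z$ is a support if and only if this weight is attained.
\end{enumerate}
\end{thmx}

We deduce that whenever $\DT$ is pure, the BPS sheaf is the intermediate extension of its restriction to the stable locus (Corollary \ref{length}). For $W=0$ this is the description due to Meinhardt and Reineke \cite{MR}. We also find all composition factors of the perverse direct image from the stable locus (Theorem \ref{zero}), and a product formula for Betti numbers of Milnor fibres (Theorem \ref{finite}). In the setting of \cite{Dav20} we obtain the following.

\begin{thmx}[\S\ref{preprojsec}]\label{thmD}
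Let $\Gamma$ be a quiver without loops, and let $(\widetilde\Gamma,\widetilde W)$ be the tripled quiver with its cubic potential. For a dimension vector $d\neq 0$, let $N=\dim\Rep_d(\widetilde\Gamma)$ and let $F_d=\{\Tr(\widetilde W)=1\}\subset\Rep_d(\widetilde\Gamma)$. The multiplicity of $d$ as a root of the Kac--Moody algebra of $\Gamma$ is
\[
\operatorname{mult}(d)=\dim\widetilde{\mathrm{H}}^{N-2}(F_d,\QQ).
\]
\end{thmx}

\subsection{Scope, and relation to earlier work}
For general $W$ our answers are geometric descriptions. They fall short of a closed list of generators and relations as in \cite{DHS23}, and the sharpest statements assume purity. The main inputs to the proofs are hyperbolic localisation and the PBW theorem. Versions of these for general 3-Calabi--Yau categories are given in \cite{KPS} and \cite{BDIKP}, and our construction is phrased with that setting in mind, but we prove our theorems only for quivers with potential.

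The cancellation behind Theorem \ref{thmA} has several precedents. In Ringel--Hall algebras it is the fact that the inverse of the constant function is supported on semisimple objects, which Reineke \cite{Rei} used to count stable representations. Topologically it is the Solomon--Tits theorem, and our proof of Proposition \ref{steinberg} follows the complementation argument of Bj\"orner and Walker \cite{BW}. The link between Steinberg modules and bar complexes is developed in \cite{MNP}. Bar complexes of shuffle algebras are related to perverse sheaves on $\Sym^n(\CC)$ in \cite{KaS}. For $W=0$, Koszul duality was brought to bear on Donaldson--Thomas invariants in \cite{DFR,DoM}.

\subsection{Notation and conventions}
Varieties and stacks are defined over $\CC$, and functors are derived. By a sheaf we mean a monodromic mixed Hodge module \cite{KS,DM}, and $\cH^n$ denotes cohomology for the t structure lifting the perverse one. We write $\cH(\mathcal F)=\bigoplus_n\cH^n(\mathcal F)[-n]$. On stacks we use the $\infty$-categorical six functor formalism of \cite{Tub}, so that finite cubical diagrams have total complexes. We set $\LL=\mathrm{H}_c(\mathbb A^1,\QQ)$. Its square root $\LL^{1/2}$ has degree one and weight one. A complex is pure if $\cH^n$ has weight $n$ for every $n$. The Koszul sign rule is in force throughout, and $\widetilde{\mathrm H}^{-1}(\emptyset,\QQ)=\QQ$.

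\section{Background on CoHAs}\label{background}

\subsection{Moduli of representations}
Let $Q$ be a symmetric quiver with Euler form $\chi$. The semistable $\CC Q$-modules of our fixed slope form an Abelian category $\mathcal C$ of finite length. Its simple objects are the stable modules, and its semisimple objects are the polystable ones. By a subobject we always mean a subobject in $\mathcal C$, that is, a submodule that is zero or has the same slope. All nonzero dimension vectors $d$ below have this slope, and $|d|=\sum_i d_i$.

The stack $\Mst_d$ is the quotient of the semistable locus of $\Rep_d(Q)$ by $\mathrm{GL}_d$. If nonempty, it is smooth and irreducible of dimension $-\chi(d,d)$. Points of $\Msp_d$ correspond to polystable modules, and the polystable module is the unique closed point in its fibre of $\JH$. If $\rho=\bigoplus_iS_i^{\oplus m_i}$, with the $S_i$ stable and distinct, then $\Aut(\rho)=\prod_i\mathrm{GL}_{m_i}$ and
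\begin{equation}\label{numerics}
\ell(\rho)=\sum_im_i,\qquad h(\rho)=\sum_im_i^2,\qquad \chi(d,d)=h(\rho)-e(\rho).
\end{equation}
The direct sum morphism $\oplus\colon\Msp\times\Msp\to\Msp$ is finite \cite[Lem.~2.1]{MR}. So $\mathcal F\boxdot\mathcal F'=\oplus_*(\mathcal F\boxtimes\mathcal F')$ is a bi-exact symmetric monoidal product, and it preserves purity.

A Serre subcategory $\cS$ is assumed to define a locally closed subset $\Msp^{\cS}\subset\Msp$. Since $\oplus^{-1}(\Msp^{\cS})=\Msp^{\cS}\times\Msp^{\cS}$, the functor $\mathrm H(\Msp^{\cS},\varpi^!-)$ is symmetric monoidal.

\subsection{Vanishing cycles}
As in \cite{DM}, we assume that the critical locus of $\Tr(W)$ is contained in its zero fibre. This holds, for instance, if $W$ is quasihomogeneous of positive degree. We write $\phi$ for the monodromic vanishing cycle functor of $\Tr(W)$, or of its pullback to another space, normalised to be exact. Then
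\[
\DT_d=\phi\QQ_{\Mst_d}\otimes\LL^{\chi(d,d)/2}=\phi\VD\QQ_{\Mst_d}\otimes\LL^{-\chi(d,d)/2}
\]
is a Verdier self-dual sheaf. The monodromic mixed Hodge structure on $V^n(\rho)$ is defined by $V^n(\rho)=\mathrm H^n((\phi\QQ)_\rho)$. In particular $V^n(\rho)$ is understood to be zero if $\Tr(W)(\rho)\neq0$.

\subsection{The Hall product}
Let $\dd=(d^1,\dots,d^k)$ be a sequence of nonzero dimension vectors with sum $d$. Let $\Fl_{\dd}$ be the stack of flags in $\mathcal C$ with subquotients of these dimensions. In the correspondence
\[
\Mst_{d^1}\times\dots\times\Mst_{d^k}\xleftarrow{\ \gr\ }\Fl_{\dd}\xrightarrow{\ \pi_{\dd}\ }\Mst_d
\]
the morphism $\pi_{\dd}$ is projective, and $\gr$ is an iterated vector bundle stack. The stack $\Fl_{\dd}$ is smooth of dimension $-\sum_{i\le j}\chi(d^i,d^j)$. Set $\DT_{\dd}=\phi\VD\QQ_{\Fl_{\dd}}\otimes\LL^{-\chi(d,d)/2}$. By symmetry of $\chi$ and the Thom--Sebastiani theorem, $\DT_{\dd}\cong\gr^*(\DT_{d^1}\boxtimes\dots\boxtimes\DT_{d^k})$. Hence
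\begin{equation}\label{tensor}
\JH_*\pi_{\dd,*}\DT_{\dd}\cong\cA_{d^1}\boxdot\dots\boxdot\cA_{d^k}.
\end{equation}
Suppose that $\dd'$ is obtained from $\dd$ by adding two adjacent terms. The forgetful morphism $q\colon\Fl_{\dd}\to\Fl_{\dd'}$ is projective, and applying $\phi$ to $q_*\VD\QQ\to\VD\QQ$ gives a Gysin morphism $q_*\DT_{\dd}\to\DT_{\dd'}$. Under \eqref{tensor} it becomes the Hall product of the two adjacent factors.

As usual, we multiply the product $\cA_{d'}\boxdot\cA_{d''}\to\cA_{d'+d''}$ by $(-1)^{\psi(d',d'')}$, where $\psi$ is a bilinear form satisfying
\[
\psi(d',d'')+\psi(d'',d')\equiv\chi(d',d')\chi(d'',d'')+\chi(d',d'')\pmod 2.
\]

\subsection{The PBW theorem}
\begin{theorem}[\cite{DM}; see {\cite[\S2.4]{Dav20}}]\label{PBW}
There is an isomorphism $\cA\cong\cH(\cA)$, and $\cH^n(\cA_+)=0$ for $n\le0$. Set $\cG=\tau^{\le1}\cA_+=\cP[-1]$. The algebra $\cH(\cA)$ is the free supercommutative algebra on
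\[
\cV=\bigoplus_{i\ge0}\cG\otimes\LL^i.
\]
If $W=0$, then $\cP_d$ is the intersection complex of $\Msp_d$, placed in weight one, if stable modules of dimension $d$ exist, and is zero otherwise.
\end{theorem}
It follows that $\cG\to\cA_+$ is a split monomorphism. The commutator $\cG\boxdot\cG\to\cA_+$ factors through $\tau^{\le2}\cA_+$ and is zero on $\cH^2$. So it factors uniquely through $\cG$. This is the BPS bracket, and it induces the Lie algebra structure on $\fg^{\cS}_{Q,W}=\mathrm H(\Msp^{\cS},\varpi^!\cG)$. Purity of the BPS sheaf means that $\cP$ has weight one.

\subsection{Hyperbolic localisation}
Let $\CC^*$ act on a smooth quasi-projective variety $R$, preserving a regular function. Let $R^0\xleftarrow{p}R^+\xrightarrow{i}R$ be the fixed and attracting loci. Then vanishing cycles commute with hyperbolic localisation, meaning that the composition of natural morphisms
\begin{equation}\label{hyp}
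\phi\, p_*i^!\QQ_R\to p_*\phi\, i^!\QQ_R\to p_*i^!\phi\,\QQ_R
\end{equation}
is an isomorphism \cite{Ric,Des}. We need the following consequence, which is the quiver case of the integral identity used in \cite{KPS}.

\begin{proposition}\label{integral}
Let $\beta_{\dd}\colon\DT_{\dd}\to\pi_{\dd}^!\DT_d$ be adjoint to the Gysin morphism. Then $\JH_*\pi_{\dd,*}\beta_{\dd}$ is an isomorphism.
\end{proposition}
\begin{proof}
Since $\JH\circ\pi_{\dd}$ factors through $\gr$, it is enough to treat $\gr_*\beta_{\dd}$. We may check this on underlying constructible complexes.

Let $R\subset\Rep_d(Q)$ be the semistable locus. Choose a cocharacter of $\mathrm{GL}_d$ whose attracting locus $R^+$ consists of the representations preserving a fixed flag of type $\dd$. Then $R^0$ is the product of the semistable loci for the $d^j$, and $\Fl_{\dd}$ is the quotient of $R^+$ by the parabolic subgroup fixing the flag. The unipotent radical of this subgroup is contractible. So the pullback of $\gr_*\beta_{\dd}$ to $R^0$ is, up to a shift, the second morphism of \eqref{hyp}.

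The first morphism of \eqref{hyp} is an isomorphism, because $p$ is a vector bundle, $i^!\QQ_R$ is a shifted constant sheaf, and $\Tr(W)\circ i=\Tr(W)\circ p$. Hence the second is an isomorphism too.
\end{proof}

\section{The bar complex}\label{barsec}

\subsection{The Steinberg complex}
Fix $d\ne0$. For $I\subset\{1,\dots,|d|-1\}$, let $\pi_I\colon\Fl_I\to\Mst_d$ be the stack of flags whose proper nonzero members have total dimensions given by $I$. It is a finite disjoint union of stacks $\Fl_{\dd}$, with $\dd$ of length $|I|+1$. The forgetful morphisms make $I\mapsto\Fl_I$ a cubical diagram. We define
\[
\Omega=\Tot\big(I\mapsto\pi_{I,*}\QQ_{\Fl_I}\big),
\]
with the term indexed by $I$ placed in degree $|I|+1$.

\begin{proposition}\label{steinberg}
The stalk $\Omega_\rho$ is zero unless $\rho$ is polystable. If $\rho$ is polystable, then
\[
\Omega_\rho\cong\LL^{(h(\rho)-\ell(\rho))/2}[-\ell(\rho)].
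\]
\end{proposition}
\begin{proof}
Let $X_I$ be the projective variety of flags of type $I$ in $\rho$. By base change, $\Omega_\rho=\Tot(I\mapsto\mathrm R\Gamma(X_I,\QQ))$. If $\rho$ is stable, only $X_\emptyset$ is nonempty, and $\Omega_\rho=\QQ[-1]$ as claimed.

Otherwise choose a stable subobject $S\subsetneq\rho$, of total dimension $n$. We count $0$ and $\rho$ as members of every flag. Let $X_I^{\le s}\subset X_I$ be the closed subset of flags in which every member of dimension greater than $s$ contains $S$. These subsets are preserved by the forgetful morphisms, and $X_I^{\le-1}=\emptyset$. So $\Omega_\rho$ is an iterated extension of the complexes
\[
C_s=\Tot\big(I\mapsto\mathrm R\Gamma_c(X^s_I,\QQ)\big),\qquad X_I^s=X_I^{\le s}\setminus X_I^{\le s-1},\qquad s\geq 0.
\]
A flag lies in $X^s_I$ exactly when its largest member $\rho'$ not containing $S$ has dimension $s$. As $S$ is simple, $\rho'\cap S=0$, and the next member contains $\rho'\oplus S$. There are three cases.

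If $s+n>|d|$, every $X_I^s$ is empty, so $C_s=0$.

If $s+n<|d|$, then for each $I$ not containing $s+n$ the forgetful morphism $X^s_{I\cup\{s+n\}}\to X^s_I$ is an isomorphism. Its inverse inserts $\rho'\oplus S$. Thus all edges of the cube in the direction $s+n$ are isomorphisms, and $C_s=0$.

If $s+n=|d|$, then $X_I^s$ is empty unless $s=\max I$. When $s=\max I$, the member $\rho'$ is a complement to $S$. Let $Y$ be the variety of such complements. The isomorphism $\rho'\cong\rho/S$ identifies $X_I^s$ with the product of $Y$ and the variety of flags of type $I\setminus\{s\}$ in $\rho/S$, compatibly with the forgetful morphisms.

We conclude that
\[
\Omega_\rho\cong\mathrm R\Gamma_c(Y,\QQ)\otimes\Omega_{\rho/S}[-1],
\]
and argue by induction on $|d|$. If $\rho$ is not polystable, then either $Y$ is empty or $\rho/S$ is not polystable. In both cases $\Omega_\rho=0$. Suppose that $\rho$ is polystable and contains $S$ with multiplicity $m$. Then $Y$ is a torsor under $\Hom(\rho/S,S)\cong\CC^{m-1}$, so $\Omega_\rho\cong\Omega_{\rho/S}\otimes\LL^{m-1}[-1]$. Passing from $\rho/S$ to $\rho$ raises $\ell$ by $1$ and $h$ by $2m-1$, and the formula follows.
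\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Let $\cB_0$ be the unit object. For $d\ne0$ we define
\[
\cB_d=\JH_*\Tot\big(I\mapsto\pi_{I,*}\pi_I^!\DT_d\big).
\]
Here the term indexed by $I$ is placed in degree $-|I|-1$, and the edges of the cube are counits of adjunction. Let $F_k\cB_d$ be the total complex of the terms with $|I|+1\le k$.

By Proposition \ref{integral} and \eqref{tensor}, the morphisms $\beta_{\dd}$ identify $\Gr_k\cB$ with $\cA_+^{\boxdot k}[k]$. For a forgetful morphism $q\colon\Fl_{\dd}\to\Fl_{\dd'}$, the two compositions
\[
q_*\DT_{\dd}\to\DT_{\dd'}\xrightarrow{\beta_{\dd'}}\pi_{\dd'}^!\DT_d,\qquad
q_*\DT_{\dd}\xrightarrow{q_*\beta_{\dd}}q_*q^!\pi_{\dd'}^!\DT_d\to\pi^!_{\dd'}\DT_d
\]
agree, since both are adjoint to the Gysin morphism for $\pi_{\dd}$. So the connecting morphism $\Gr_k\cB\to\Gr_{k-1}\cB[1]$ is the alternating sum of the untwisted products of adjacent factors. We rescale the identification of the summand indexed by $\dd$ by $(-1)^{\sum_{i<j}\psi(d^i,d^j)}$. The connecting morphism then becomes the bar differential $b$ of the twisted product.

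Self-duality of $\DT$, properness of $\pi_I$ and the projection formula give
\[
\VD\cB_d\cong\JH_!(\Omega\otimes\DT_d).
\]
By base change, $(\VD\cB)_x\cong\mathrm R\Gamma_c(\JH^{-1}(x),\Omega\otimes\DT)$. By Proposition \ref{steinberg}, the restriction of $\Omega$ to $\JH^{-1}(x)$ is supported on the closed substack $\mathrm B\Aut(\rho)$. There it has rank one, and it is constant because $\Aut(\rho)$ is connected. This proves \eqref{stalk}.\qed

\begin{corollary}\label{top}
Let $\rho$ represent $x\in\Msp$, write $e=e(\rho)$, $\ell=\ell(\rho)$, and let $r\in\mathbb Z$. Then $(\VD\cB)_x$ lies in degrees $\le r$ if and only if $V^n(\rho)=0$ for all $n>e+r$. In that case $\mathrm H^r((\VD\cB)_x)$ is obtained from $V^{e+r}(\rho)$ by a Tate twist lowering weights by $e+\ell$.
\end{corollary}
\begin{proof}
Write $h=h(\rho)$. As $\Aut(\rho)$ is connected of dimension $h$, the cohomology sheaves of $\DT$ on $\mathrm B\Aut(\rho)$ are constant, and the top nonzero term of $\mathrm H_c(\mathrm B\Aut(\rho),\QQ)$ is $\LL^{-h}$. If all $V^n(\rho)$ vanish, so does $(\VD\cB)_x$. Otherwise let $n$ be maximal with $V^n(\rho)\ne0$. By \eqref{stalk}, \eqref{numerics} and the hypercohomology spectral sequence, the top nonzero term of $(\VD\cB)_x$ is
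\[
V^n(\rho)[-n]\otimes\LL^{(h-e)/2}\otimes\LL^{-h}\otimes\LL^{(h-\ell)/2}[-\ell]
=V^n(\rho)\otimes\LL^{-(e+\ell)/2}[-n-\ell].
\]
This lies in degree $n-e$, and both claims follow.
\end{proof}

\section{The denominator sheaf}\label{densec}

\subsection{The filtration}
\begin{proposition}\label{filtration}
We have $\cH^n(\cB)=0$ if $n$ is negative or odd. The sheaves $F_k\cK=\cH^0(F_k\cB)$ form a filtration of $\cK$. The natural morphism $\Gr_k\cK\to\cH^0(\Gr_k\cB)=\cP^{\boxdot k}$ identifies $\Gr_k\cK$ with the symmetric tensors.
\end{proposition}
\begin{proof}
Consider the spectral sequence of the filtered complex $\cB$ for the functors $\cH^n$. By Theorem \ref{thmA} and exactness of $\boxdot$, its first page is the reduced bar complex of the algebra $\cH(\cA)=\Sym_{\boxdot}(\cV)$.

For a free supercommutative algebra, symmetrisation gives a quasi-isomorphism from $\Sym(\cV[1])$, with zero differential, to the reduced bar complex. This is Koszul's theorem for vector spaces. Both complexes, and the map between them, are given by Schur functors applied to $\cV$. So the statement also holds in our $\QQ$-linear tensor category. Hence $E^2_k=\Sym_{\boxdot}^k(\cV[1])$.

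Now $\cV[1]=\bigoplus_{i\ge0}\cP\otimes\LL^i$ lies in even nonnegative degrees, and so does $E^2$. Every differential raises the total degree by one, so $E^2=E^\infty$. This proves the first statement. It also shows that the degree zero part of $E_k^\infty$ consists of the symmetric tensors in $\cP^{\boxdot k}$.

Finally, each $\Gr_k\cB$ lies in degrees $\ge0$, by Theorem \ref{PBW}. So $\cH^0(F_k\cB)\to\cH^0(\cB)$ is injective, and these subobjects form the filtration of the abutment.
\end{proof}

\subsection{The extension classes}
Let $\delta_k\colon\Sym^k_{\boxdot}(\cP)\to\Sym^{k-1}_{\boxdot}(\cP)[1]$ be the class of the extension $F_k\cK/F_{k-2}\cK$. Here we identify $\Sym^k$ with the symmetric tensors via the sum over all permutations.

\begin{proposition}\label{CE}
The morphism $\delta_k$ is the differential $d_{\mathrm{CE}}$ of the Chevalley--Eilenberg complex $\Sym_{\boxdot}(\cG[1])$.
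\end{proposition}
\begin{proof}
Since $F_k\cK=\tau^{\le0}F_k\cB$, there is a morphism of filtered complexes $\cK\to\cB$. On the $k$th graded piece it is the composition
\[
\iota_k\colon\Sym^k_{\boxdot}(\cG[1])\to(\cG[1])^{\boxdot k}\to(\cA_+[1])^{\boxdot k}.
\]
A morphism of filtered complexes commutes with connecting morphisms, so $\iota_{k-1}[1]\circ\delta_k=b\circ\iota_k$.

On the other hand, symmetrisation is a chain map from the Chevalley--Eilenberg complex of a Lie subalgebra to the bar complex of the ambient algebra. Indeed, in the term of $b\circ\iota_k$ that multiplies the factors in positions $j$ and $j+1$, the permutations pair off under the transposition of these positions, and each pair contributes a commutator. Hence $b\circ\iota_k=\iota_{k-1}[1]\circ d_{\mathrm{CE}}$.

By Theorem \ref{PBW}, $\iota_{k-1}$ has a left inverse. Therefore $\delta_k=d_{\mathrm{CE}}$.
\end{proof}

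\subsection{Proof of Theorem \ref{thmB}}
The first two statements are Propositions \ref{filtration} and \ref{CE}. Apply the symmetric monoidal cohomological functor $\mathrm H(\Msp^{\cS},\varpi^!-)$ to the filtered sheaf $\cK$. We obtain a spectral sequence of monodromic mixed Hodge structures. It converges because the filtration is finite in each dimension vector. Its first page is $E^1_k=\Sym^k(\fg[1])$ with the Chevalley--Eilenberg differential, so the second page is as stated.

Suppose that $\fg$ is pure. Then the part of $E^1_k$ of total degree $n$ has weight $n+k$, and the same holds on all later pages. The differential $d^r$ sends $(k,n)$ to $(k-r,n+1)$, which has weight $n+k+1-r$. So $d^r=0$ for $r\ge2$. The graded pieces $E^\infty_k$ of $\mathrm H^n(\Msp^{\cS},\varpi^!\cK)$ have the distinct weights $n+k$. Setting $m=n+k$ gives \eqref{homology}.\qed

\section{Supports of BPS sheaves}\label{suppsec}

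\subsection{Proof of Theorem \ref{thmC}}
Let $i\colon Z\hookrightarrow\Msp$ be the inclusion, and let $\cK_Z=\cH^0(i^!\cK)$ be the largest subobject of $\cK$ supported on $Z$. By Proposition \ref{filtration}, $\VD\cB$ lies in perverse degrees $\le0$, with $\cH^0(\VD\cB)=\VD\cK$. The functor $i^*$ is right t-exact. So $i^*\VD\cB$ lies in perverse degrees $\le0$, and
\[
\cH^0(i^*\VD\cB)=\cH^0(i^*\VD\cK)=\VD\cK_Z.
\]
Let $x$ be a general point of $Z$. The stalk of $\VD\cK_Z$ at $x$ is concentrated in degree $-z$. By the support condition, the stalk of $\tau^{\le-1}i^*\VD\cB$ at $x$ lies in degrees $\le-z-1$. Hence $(\VD\cB)_x$ lies in degrees $\le-z$, and
\begin{equation}\label{generic}
\mathrm H^{-z}((\VD\cB)_x)\cong\mathrm H^{-z}((\VD\cK_Z)_x).
\end{equation}
Corollary \ref{top}, with $r=-z$, now gives (1).

Assume that $\cP$ has weight one. Then $\Sym^k_{\boxdot}(\cP)$ has weight $k$, so $F_\bullet\cK$ is the weight filtration. In a nonzero dimension vector we have $F_0\cK=0$ and $F_1\cK=\cP$. Thus $\cK_Z$ has weights $\ge1$, and its weight one part is the sum of the summands of $\cP$ supported inside $Z$. Near $x$ this part is $\mathcal L_Z[z]$.

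The piece of $\cK_Z$ of weight $k$ contributes the piece of \eqref{generic} of weight $-k-z$. By Corollary \ref{top}, this is a twist of the piece of $V^{e-z}(\rho)$ of weight $e+\ell-k-z$. The inequality $k\ge1$ gives the bound in (2), and the case $k=1$ gives the formula for the rank.\qed

\subsection{A bound on supports}
\begin{corollary}\label{length}
Suppose that the BPS sheaf is pure and that $\DT_d$ has weights at most $w$. Then the general point of each support of $\cP_d$ has at most $w+1$ stable summands.

If $\DT$ is pure, then the BPS sheaf is the intermediate extension of its restriction to the stable locus.
\end{corollary}
\begin{proof}
Restriction to a point does not raise weights, so $V^n(\rho)$ has weights at most $n+w$. If $Z$ is a support, Theorem \ref{thmC}(2) forces $\ell-1\le w$.

If $\DT$ is pure then so is $\cA$, because $\JH$ is approximated by proper morphisms \cite{DM}. So the BPS sheaf is pure, and the first statement applies with $w=0$. Every support then meets the stable locus.
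\end{proof}

\begin{example}
Let $Q$ have two vertices and arrows $a,b$ in opposite directions. Take $W=(ab)^k$, trivial stability, and $d=(1,1)$. Then $\Msp_d=\mathbb A^1$, with function $t^k$, so $\cP_d$ is a skyscraper of rank $k-1$. At the origin $e=\ell=2$, and $F_\rho$ is a disjoint union of $k$ copies of $\CC^*$. The monodromy-invariant line in $V^2(\rho)=\mathrm H^1(F_\rho,\QQ)$ has weight $2$, and corresponds to $\cP_{(1,0)}\boxdot\cP_{(0,1)}$. Its complement has monodromic weight $3=e+\ell-1$ and dimension $k-1$, in agreement with Theorem \ref{thmC}.
\end{example}

\section{Applications}

\subsection{Zero potential}
For $W=0$ the denominator sheaf can be described without reference to the Hall algebra.

\begin{theorem}\label{zero}
Let $W=0$, and suppose that the stable locus $j\colon U\hookrightarrow\Msp_d$ is nonempty. Then $\cK_d\cong\cH^0(j_*\QQ_U[\dim U])$, with $\QQ_U[\dim U]$ placed in weight one. The piece of this sheaf of weight $k$ is $\Sym^k_{\boxdot}(\cP)_d$. The BPS bracket $\cG_{d'}\boxdot\cG_{d''}\to\cG_d$ is nonzero whenever $d'+d''=d$ and there are stable modules of dimensions $d'$ and $d''$.
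\end{theorem}
\begin{proof}
Let $\rho=\bigoplus_iS_i^{\oplus m_i}$ be polystable, and put $e_{ij}=\dim\Ext^1(S_i,S_j)$. Symmetry of $\chi$ gives $e_{ij}=e_{ji}$. The points of $\Msp_d$ with the same multiplicities and dimension vectors of stable summands as $\rho$ form a stratum of dimension $s=\sum_ie_{ii}$. We have
\[
e(\rho)-s=\sum_{i\ne j}m_im_je_{ij}+\sum_i(m_i^2-1)e_{ii},
\]
which is either zero or at least two. The polystable modules in this stratum form a substack of $\Mst_d$ of dimension $s-h(\rho)$, while $\dim\Mst_d=e(\rho)-h(\rho)$. Stable modules are dense in $\Mst_d$. So $e(\rho)\ge s+2$ for every stratum outside $U$.

Since $W=0$, we have $V^n(\rho)=0$ for $n\ne0$. By Corollary \ref{top}, $(\VD\cB)_x$ lies in degrees $\le-e(\rho)$. Let $i$ be the inclusion of $\Msp_d\setminus U$. We have shown that $i^*\VD\cB_d$ lies in perverse degrees $\le-2$, so $i^!\cB_d$ lies in perverse degrees $\ge2$. The localisation triangle and left t-exactness of $j_*$ give
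\[
\cK_d\cong\cH^0(j_*j^*\cB_d)\cong\cH^0(j_*j^*\cK_d).
\]
For $k\ge2$ the sheaf $\Sym_{\boxdot}^k(\cP)$ vanishes on $U$. So $j^*\cK_d=j^*\cP_d$ is the shifted constant sheaf. The statement on weights follows from Proposition \ref{filtration}, as $\cP$ has weight one.

In particular, $\cK_d$ has no nonzero subobject supported outside $U$. So $\delta_2$ is nonzero on every nonzero summand of $\Sym^2_{\boxdot}(\cP)_d$. The summand indexed by $\{d',d''\}$ is nonzero. This is clear if $d'\ne d''$. If $d'=d''$, the existence of a stable module of dimension $2d'$ gives $\chi(d',d')\le0$. Then $\dim\Msp_{d'}>0$, and the summand has generic rank one. Proposition \ref{CE} gives the last statement.
\end{proof}

\subsection{Jacobi algebras with only nilpotent modules}
Take the trivial stability condition. Let $N_d=\dim\Rep_d(Q)$, and let $F_d$ be the Milnor fibre of $\Tr(W)$ at the origin of $\Rep_d(Q)$. Even under the hypothesis below, this is in general not an isolated singularity.

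\begin{theorem}\label{finite}
Suppose that every finite-dimensional module over the Jacobi algebra of $(Q,W)$ is nilpotent. Then
\[
\sum_{d}\dim\widetilde{\mathrm H}^{N_d-1}(F_d,\QQ)\,T^d=\prod_{d\ne0}(1-T^d)^{-\dim\fg_{Q,W,d}}.
\]
\end{theorem}
\begin{proof}
The sheaf $\DT$ is supported on modules over the Jacobi algebra. So each $\cP_d$ is a skyscraper at the origin, in degree zero, of rank $\dim\fg_{Q,W,d}$. By Proposition \ref{filtration}, $\cK_d$ is a skyscraper whose rank is the coefficient of $T^d$ on the right. At the origin $e(\rho)=N_d$. Now apply Theorem \ref{thmC}(1), with $Z$ the origin.
\end{proof}

For the one-loop quiver with $W=x^{k+1}$, the BPS Lie algebra has dimension $k$ and is concentrated in $d=1$. So the hypersurface $\{\Tr(X^{k+1})=1\}\subset\mathfrak{gl}_d$ has reduced Betti number $\binom{k+d-1}{d}$ in degree $d^2-1$.

\subsection{Preprojective algebras}\label{preprojsec}
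Let $\Gamma$ be a quiver. The tripled quiver $\widetilde\Gamma$ has an extra arrow $a^*$ opposite to each arrow $a$, and an extra loop $\omega_i$ at each vertex. Its potential is $\widetilde W=\sum_a[a,a^*]\sum_i\omega_i$. We take the trivial stability condition, and use two results of \cite{Dav20}.
\begin{enumerate}
\item[(a)] \cite[\S4.1, \S4.3]{Dav20}. The sheaf $\cP_d$ is pure. It is supported on the copy of $\Msp_d(\Pi_\Gamma)\times\mathbb A^1$ on which all $\omega_i$ act by one scalar, where $\Pi_\Gamma$ is the preprojective algebra. There it has the form $\mathcal{BPS}_{\Pi_\Gamma,d}\boxtimes\QQ_{\mathbb A^1}[1]$.
\item[(b)] \cite[\S6.3]{Dav20}. If $\Gamma$ has no loops, the skyscraper at the origin occurs in $\mathcal{BPS}_{\Pi_\Gamma,d}$ with multiplicity $\operatorname{mult}(d)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $Z=\{0\}\times\mathbb A^1$. By (a), every simple summand of $\cP$ has support of dimension at least one. Since $\oplus$ is finite, every simple summand of $\cP^{\boxdot k}$ has support of dimension at least $k$. So $\Gr_k\cK_d$ has no constituent supported on $Z$ for $k\ge2$, and $\cK_Z\subset\cP_d$. By (b), the generic rank of $\cK_Z$ is $\operatorname{mult}(d)$.

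A point of $Z$ is represented by a $\mathrm{GL}_d$-fixed point $\rho\in\Rep_d(\widetilde\Gamma)$, so $e(\rho)=N$. Theorem \ref{thmC}(1) gives $\dim V^{N-1}(\rho)=\operatorname{mult}(d)$. The function $\Tr(\widetilde W)$ is unchanged when one scalar is added to all the $\omega_i$. So $F_\rho$ is isomorphic to the Milnor fibre at the origin. By homogeneity, this is homotopy equivalent to $F_d$.
\end{proof}

\begin{example}
Let $\Gamma$ be of type $A_2$. For $d=(1,1)$ we have $N=4$ and $F_d\cong(\CC^*)^2\times\CC$, so $\dim\mathrm H^2(F_d,\QQ)=1$. For $d=(2,1)$ we have $N=9$, and $F_d$ is an affine bundle over $(\CC^2\setminus0)^2$, so $\mathrm H^7(F_d,\QQ)=0$. These are the multiplicities for $\mathfrak{sl}_3$.
\end{example}

\begin{remark}
It is observed in \cite[\S4.3]{Dav20}, using \cite{DS}, that $\DT_4$ is impure for the tripled Jordan quiver. Corollary \ref{length} shows that such impurity is typical. If $\Gamma$ has no loops and $d$ is a root, then $Z$ is a support with $\ell=|d|$. So $\DT_d$ has a constituent of weight at least $|d|-1$.
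\end{remark}

We end by explaining the name of $\cK$. The Lie algebra $\fg_{\widetilde\Gamma,\widetilde W}$ is pure \cite{Dav16}, and it is the positive half of a generalised Kac--Moody algebra \cite{DHS23}. By Theorem \ref{thmB}, the weight-graded cohomology of $\cK$ is its Lie algebra homology, whose Euler characteristic is the Weyl--Kac--Borcherds denominator.

For example, let $\Gamma$ be a Dynkin quiver with Weyl vector $\varrho$. By Kostant's theorem \cite{Kos}, $\mathrm H^{-k}(\Msp_d,\cK_d)$ is one-dimensional if $d=\varrho-w\varrho$ for a Weyl group element $w$ of length $k$, and is zero otherwise. For a general potential there is no Weyl group to sum over, and $\cK$ takes the place of that sum.

\end{document}
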